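\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,geometry}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf Annihilation and Unbounded Pair Creation\\ in Collisions of $\varphi^4$ Kinks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\varphi^4$ kink depends only on the potential between the two vacua, but
simulations have shown that its collisions also depend on the potential outside
them. We prove that this outer part can change the number of outgoing kinks from
zero to an arbitrarily large number. If the outer part is multiplied by a small
constant, every sufficiently fast kink-antikink pair is annihilated, and no kink
appears anywhere at any later time. On the other hand, for every $N$ there is a
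smooth even double-well potential with the same kink for which every sufficiently
fast collision emits at least $N$ pairs that separate forever. For one fixed
potential, which confines the field to $|\varphi|<3$, the number of emitted pairs
tends to infinity as the incoming speed tends to that of light. The results concern
the full field equation and use no numerical input.

\medskip
\textbf{Keywords}: $\varphi^4$ kink, interaction potential, critical speed,
annihilation, pair creation.
\end{abstract}

\section{Introduction}\label{sec1}

Kinks of scalar fields in $1+1$ dimensions are the simplest topological solitons,
and they serve as models of domain walls in cosmology and in condensed matter
\cite{Vach}. In non-integrable systems their collisions are known mainly from
simulations. In the $\varphi^4$ model, with the potential
\begin{equation}\label{V4}
V_4(\varphi)=\tfrac12(\varphi^2-1)^2,
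\end{equation}
a slow kink-antikink pair is captured except in certain resonance windows, and a
pair faster than a critical speed $v_{cr}$ escapes \cite{CSW}. Rigorous work has
treated widely separated kinks \cite{JKL,CJ} and slow collisions of repelling
$\varphi^6$ kinks \cite{Mou}. In those cases the field stays close to a
superposition of kinks.

Mohammadi and Dehghani \cite{MD} compared (\ref{V4}) with the periodic extension of
its restriction to $[-1,1]$. The two systems have the same kink, yet their
simulations gave different outcomes and different critical speeds, $0.2600$ and
$0.1516$. They named the part of the potential in $|\varphi|>1$ the
\emph{interaction potential}, and they proposed to study the family
\begin{equation}\label{VB}
V_B=V_4\quad(|\varphi|\le1),\qquad V_B=B\,V_4\quad(|\varphi|>1).
\end{equation}
Mohammadi and Momeni \cite{MM} simulated this $B\varphi^4$ model for
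$0.2\le B\le10$. They saw $v_{cr}$ rise towards $1$ at the lower end of this range,
which suggests that there is no escape for small $B$.

Fast collisions have also been studied in connection with vacuum bubbles. Giblin,
Hui, Lim and Yang \cite{GHLY} observed that fast walls at first pass through each
other as free waves. Amin, Lim and Yang \cite{ALY} built a perturbation theory on
this for periodic potentials. Jinno, Konstandin and Takimoto \cite{JKT} described
the field behind the walls by an ordinary differential equation, the trapping
equation. For a one-sided version of (\ref{VB}) they found numerically that the
central vacuum changes at $B\approx0.186$. We use both the free passage picture and
the trapping equation. These approximations do not control the field near the
outgoing fronts or for unbounded times, which is what a count of the final kinks
requires. Several outgoing pairs have been seen numerically in models where a heavy
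kink can break into lighter ones \cite{Simas,BCM}, and pairs can also be created
from wave trains \cite{RS}.

The purpose of this paper is to prove how large the effect found in \cite{MD} can
be. All our potentials are even, have only the two vacua $\pm1$, and have the kink
$\tanh x$. Theorem~\ref{T1} shows that for small $B$ the model (\ref{VB})
annihilates every sufficiently fast pair permanently, so that it has no critical
speed. Theorem~\ref{T2} shows that other interaction potentials make the same
collision emit arbitrarily many pairs, and that in one fixed model their number
diverges as $v\to1$. We know of no earlier proof of the first statement and of no
earlier prediction of the second.

Section~\ref{sec2} sets up the problem and its conservation laws.
Section~\ref{sec3} gives a criterion for a vacuum domain to survive forever.
Section~\ref{sec4} describes fast collisions and proves the two theorems. The last
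section summarizes the results and their limits.

\section{Basic Equations}\label{sec2}

In the null coordinates $\xi=(t-x)/2$, $\eta=(t+x)/2$, the equation of motion is
\begin{equation}\label{eom}
\Box\varphi=\varphi_{tt}-\varphi_{xx}=\varphi_{\xi\eta}=-V'(\varphi).
\end{equation}
For $0<m\le1$, let $\cV_m$ be the class of even potentials with locally Lipschitz
$V'$ that equal $V_4$ on $[-1,1]$ and satisfy
\begin{equation}\label{class}
V(\varphi)\ge2m^2(\varphi-1)^2,\qquad(\varphi-1)V'(\varphi)\ge2V(\varphi)
\qquad(\varphi\ge1).
\end{equation}
The domain of $V$ is $\mathbb R$, or else $(-3,3)$ with $\int^3\sqrt V=\infty$. The
only critical points of such a potential are $0$ and $\pm1$. We have $V_4\in\cV_1$,
and $V_B\in\cV_{\sqrt B}$ for $B\le1$.

For an incoming speed $v$, put $\gamma=(1-v^2)^{-1/2}$ and $\lambda=\gamma(1+v)$,
so that $\ln\lambda$ is the incoming rapidity. The kink and the antikink are
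\[
K_1=\tanh\gamma(x-vt)=-\tanh(\lambda\xi-\eta/\lambda),\qquad
K_2=-\tanh\gamma(x+vt)=-\tanh(\lambda\eta-\xi/\lambda).
\]
As in \cite{MD}, they start at $x=\mp a$, where $a>0$ is fixed. We shift the time
so that they meet at $t=0$. Thus $\varphi$ always denotes the solution with
\begin{equation}\label{data}
(\varphi,\varphi_t)=(S,S_t)\quad\text{at }t=-t_0=-a/v,\qquad S=K_1+K_2-1 .
\end{equation}
It is even in $x$. Its energy density is
$\varrho=\frac12\varphi_t^2+\frac12\varphi_x^2+V$, and its energy is
$E=\frac83\gamma+o(1)\le2\lambda$ for large $\lambda$. Let
$\Phi(\varphi)=\int_0^\varphi\sqrt{2V}$. Since $|\partial_x\Phi(\varphi)|\le\varrho$,
the field stays in a compact part of the domain of $V$. Hence the solution is
global and unique, it has finite propagation speed, and its first derivatives are
locally Lipschitz.

Our main tools are one null component of the momentum to the left of a point, and
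the other null component to its right:
\begin{equation}\label{LR}
L=\int_{-\infty}^x\big(\tfrac12\varphi_\xi^2+V\big)dx',\qquad
R=\int_x^\infty\big(\tfrac12\varphi_\eta^2+V\big)dx'.
\end{equation}
They are nonnegative, and conservation of energy and momentum gives
\begin{equation}\label{dLR}
L_\xi=-\varphi_\xi^2,\qquad R_\eta=-\varphi_\eta^2,\qquad L_\eta=R_\xi=2V(\varphi).
\end{equation}
By the Cauchy--Schwarz inequality, for $s\ge0$,
\begin{equation}\label{var}
|\varphi(\xi+s,\eta)-\varphi(\xi,\eta)|\le\sqrt{sL(\xi,\eta)},\qquad
|\varphi(\xi,\eta+s)-\varphi(\xi,\eta)|\le\sqrt{sR(\xi,\eta)} .
\end{equation}
The same inequality gives
$2V\varphi_x^2\le(\frac12\varphi_\xi^2+V)(\frac12\varphi_\eta^2+V)$. The total
momentum is zero, so $L\to E$ as $x\to\infty$, and therefore
\begin{equation}\label{bog}
|\Phi(\varphi)-\Phi(-1)|\le\sqrt{ER}.
\end{equation}

For a point $P$ and a number $k>0$, the \emph{frame} $(P,k)$ is defined by
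\begin{equation}\label{frame}
\xi'=k(\xi-\xi_P),\qquad\eta'=(\eta-\eta_P)/k,\qquad L'=L/k,\qquad R'=kR .
\end{equation}
It moves with rapidity $\ln k$. Equations (\ref{eom}), (\ref{dLR}) and (\ref{var})
have the same form in every frame. The letters $C$ and $c_i$ denote positive
constants.

\section{Vacuum Domains}\label{sec3}

We first record that a small local energy keeps the field near a vacuum.

\begin{lemma}\label{L1}
Let $V\in\cV_m$, and suppose that $\int_I(\frac12u'^2+V(u))\le\cE\le\frac17$ on an
interval $I$ of length at least $1$. Then $u$ has a constant sign on $I$, and
$-\sqrt{6\cE}\le|u|-1\le\sqrt{2\cE}/m$.
\end{lemma}

\begin{proof}
The function $\Phi(u)$ varies by at most $\cE$ on $I$, and $u$ takes a value $u_0$
with $V(u_0)\le\cE$. We may assume that $u_0\ge0$. On $[0,1]$ we have
$\frac12(1-u)^2\le\Phi(1)-\Phi(u)\le2V(u)$. For $u\ge1$, (\ref{class}) gives
$m(u-1)^2\le\Phi(u)-\Phi(1)\le V(u)/m$. Hence
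$-3\cE\le\Phi(u)-\Phi(1)\le2\cE/m$ on $I$. Since $\Phi(1)=\frac23>3\cE$, the claims
follow.
\end{proof}

The next lemma turns information at two points into information for all time. It
makes no assumption on the total energy or on the nature of the waves on either
side. It plays the role that almost monotonicity of localized momentum plays in the
stability theory of multi-solitons \cite{MMT}. The proof applies a maximum principle
to the analogue of the Airy stress function of plane elasticity.

\begin{lemma}\label{L2}
There is an absolute constant $D_0\ge128$ with the following property. Let
$V\in\cV_m$, $D=D_0/m$ and $0<\eps\le1/512$. Suppose that in some frame, with the
primes omitted,
\begin{equation}\label{hyp}
L\le\eps\ \text{ at }(\xi,\eta)=(0,D),\qquad R\le\eps\ \text{ at }(\xi,\eta)=(D,0).
\end{equation}
Then $L,R\le20\eps$ on the axis $\xi=\eta\ge0$. In the whole cone
$0\le\xi/2\le\eta\le2\xi$ the field has a constant sign, and
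\begin{equation}\label{cone}
-19\sqrt\eps\le|\varphi|-1\le11\sqrt\eps/m .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{dLR}) there is a function $\Psi$ on $\xi,\eta\ge0$ with $\Psi_\xi=-L$,
$\Psi_\eta=-R$ and $\Psi=0$ at the origin. It is nonincreasing in $\xi$ and $\eta$,
so $\Psi\le0$. By (\ref{dLR}) and (\ref{hyp}) we have $L,R\le\eps$, and hence
$\Psi\ge-\eps t$, on the square $0\le\xi,\eta\le D$. Moreover $\Psi_{xx}=\varrho$,
and for every constant $c$,
\begin{equation}\label{hess}
(\partial_t+c\,\partial_x)^2\Psi=(c\varphi_t+\varphi_x)^2
+(1-c^2)\big(\tfrac12\varphi_t^2-\tfrac12\varphi_x^2-V\big).
\end{equation}

\emph{Step 1: a maximum point.} Let $T\ge D$. On the set $D/4\le t\le T$,
$|x|\le t$, consider
\[
\Gamma=\Psi+4\eps t-16\eps\frac{x^2}{t}-C_2\,\eps\,t\,(mt)^{-1/6}.
\]
The absolute constant $C_2$ is fixed in Step 2. We then choose $D_0\ge128$ so that
$C_2D_0^{-1/6}\le1$. This gives $\Gamma\ge2\eps D$ at $t=D$, $x=0$. Since
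$\Psi\le0$, a maximum point $(t_*,x_*)$ of $\Gamma$ has $t_*>D/2$ and
$|c|<\frac12$, where $c=x_*/t_*$. Put
\[
\ell=m^{-1}(mt_*)^{1/3},\qquad r=\sqrt{\ell/m},\qquad\text{so that}\quad
1\le r\le\ell\le t_*/16 .
\]
Let $\cE$ be the energy in $|x-x_*|\le4\ell$ at time $t_*$. The second difference
of $\Gamma$ in $x$ with step $8\ell$ is nonpositive at the maximum. Thus
$4\ell\cE\le\int(8\ell-|y|)_+\,\varrho(t_*,x_*+y)\,dy\le2048\,\eps\ell^2/t_*$, that is,
\begin{equation}\label{dilute}
\cE\le512\,\eps\ell/t_*\le\tfrac1{16},\qquad m\ell\sqrt\cE\le1 .
\end{equation}

\emph{Step 2: the maximum is near $t=T$.} For $|t-t_*|\le\ell$, the energy in
$|x-x_*|\le3\ell$ is at most $\cE$. By Lemma~\ref{L1} the field has one sign on this
rectangle. As $V$ is even, we may take $\varphi<0$. Then
$z=\varphi+1\le\sqrt{6\cE}$. From (\ref{V4}) for $0\le z\le1$, and from
(\ref{class}) for $z\le0$,
\[
V\ge\tfrac12m^2z^2,\qquad V-\tfrac12zV'\le2z_+V .
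\]
The equation of motion now gives
\begin{equation}\label{vir}
\tfrac12\varphi_t^2-\tfrac12\varphi_x^2-V=\tfrac14\Box z^2-\big(V-\tfrac12zV'\big)
\ge\tfrac14\Box z^2-2\sqrt{6\cE}\,V .
\end{equation}
Take a smooth even $\chi\ge0$, supported in $[-r,r]$, with $\int\chi=1$ and
$|\chi^{(n)}|\le Cr^{-n-1}$ for $n\le2$. For $|s|\le\ell$ define
\[
\bar\Psi(s)=\int\Psi\,\chi(y)\,dy,\qquad\alpha_n(s)=\int z^2\chi^{(n)}(y)\,dy,
\]
where $\Psi$ and $z$ are evaluated at $t=t_*+s$, $x=x_*+cs+y$. Since
$\Psi_{xx}=\varrho$, the value $\bar\Psi(s)$ differs from the value of $\Psi$ at
$y=0$ by at most $r\cE$. Also $|\alpha_n|\le C\cE m^{-2}r^{-n-1}$. In the variables
$(s,y)$ we have $\Box=\partial_s^2-2c\,\partial_s\partial_y-(1-c^2)\partial_y^2$.
Therefore (\ref{hess}) and (\ref{vir}) yield
\[
\bar\Psi''\ge\tfrac14(1-c^2)\big[\alpha_0''+2c\alpha_1'-(1-c^2)\alpha_2\big]
-C\cE^{3/2}/r .
\]
We multiply by $\ell-|s|$, integrate over $|s|\le\ell$, and integrate the first two
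terms by parts. The second difference of $\Psi$ along the ray $x=ct$, with time step
$\ell$, is then at least
\[
-C\Big(r\cE+\frac{\ell^2\cE}{m^2r^3}+\frac{\ell^2\cE^{3/2}}r\Big)
=-Cr\cE\big(2+m\ell\sqrt\cE\big)\ge-C_1\eps\,\frac{\ell^2}{t_*}(mt_*)^{-1/6}.
\]
The last step uses (\ref{dilute}), and $C_1$ is absolute. Along this ray
$4\eps t-16\eps x^2/t$ is linear. The last term of $\Gamma$ has second difference at
least $\frac5{36}C_2\eps\ell^2t_*^{-1}(mt_*)^{-1/6}$. With $C_2=8C_1$, the second
difference of $\Gamma$ is positive. At a maximum this is possible only if
$t_*+\ell>T$. Hence $t_*>16T/17$.

\emph{Step 3: conclusion.} At the maximum point, $\xi,\eta>t_*/4>T/5$ and
$\Psi>-4\eps T$. Since $\Psi$ is monotone and $T\ge D$ is arbitrary, and since
$\Psi\ge-\eps t$ on the square, we get $\Psi\ge-20\eps\max(\xi,\eta)$ for all
$\xi,\eta\ge0$. As $L$ is nonincreasing in $\xi$, we have $\xi L\le-\Psi$. Likewise
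$\eta R\le-\Psi$. Thus
\[
L\le20\eps\max(1,\eta/\xi),\qquad R\le20\eps\max(1,\xi/\eta).
\]
For a point of the cone, (\ref{dLR}) now gives
\[
\int_\xi^{\xi+1}\big(\tfrac12\varphi_\xi^2+V\big)d\xi'
\le\tfrac12L(\xi,\eta)+\tfrac12R(\xi+1,\eta)\le60\eps .
\]
Here we used the last bounds if $\xi\ge1$, and the bounds on the square if $\xi<1$.
Lemma~\ref{L1} gives (\ref{cone}). The sign is constant because the cone is
connected.
\end{proof}

\section{Collisions}\label{sec4}

In this section a pair of arguments of $\varphi$, $L$ or $R$ means $(\xi,\eta)$.

\subsection{Primary Results}

When $\lambda$ is large, the antikink has passed once $\eta$ reaches
\[
\eta_0=(\ln\lambda)/\lambda .
\]
Free passage \cite{GHLY} then leaves a right-moving front with the profile
\[
g(X)=-2-\tanh X,\qquad X=\lambda\xi,
\]
which goes from $-1$ to $-3$. In the variable $Y=(\eta-\eta_0)/\lambda$, its
evolution is described by
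\begin{equation}\label{front}
Z(X,Y)=g(X)-\int_0^Y\!\!\int_{-\infty}^XV'(Z)\,dX'dY' .
\end{equation}
We consider continuous solutions with $|Z+1|\le Ce^{2X}$ on sets
$Q(X_*,Y_*)=\{X\le X_*,\ 0\le Y\le Y_*\}$. If $V'$ is globally Lipschitz, Picard
iteration gives a unique such solution on every $Q$. The nonnegative functions
\begin{equation}\label{LZ}
L_Z=\int_X^\infty\sech^4X'\,dX'+2\int_0^YV(Z(X,Y'))\,dY',\qquad
R_Z=2\int_{-\infty}^XV(Z(X',Y))\,dX'
\end{equation}
satisfy (\ref{dLR}), and hence (\ref{var}), with $(Z,X,Y)$ in place of
$(\varphi,\xi,\eta)$.

\begin{lemma}\label{L3}
Fix $V\in\cV_m$ with domain $\mathbb R$, and let $\lambda\to\infty$.

{\rm(i)} For fixed $\xi_1>0$, we have $\varphi=S+o(1)$ uniformly on
$\Sigma=\{t\ge-t_0,\ \xi\le\xi_1,\ \eta\le\eta_0\}$. Uniformly for $\eta=\eta_0$ and
$0\le\xi\le\xi_1$,
\[
\varphi=g(X)+o(1),\qquad L=\lambda L_Z(X,0)+o(1),\qquad
\sqrt{\lambda R}=\sqrt{R_Z(X,0)}+o(1).
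\]

{\rm(ii)} Suppose that (\ref{front}) has a solution on $Q(X_*,Y_*)$, with
$X_*\ge0$. Then $\varphi=Z+o(1)$ uniformly on the part of this set where
$t\ge-t_0$. At the corner $(X_*,Y_*)$, we have $L/\lambda\to L_Z$ and
$\lambda R\to R_Z$.
\end{lemma}

\begin{proof}
We change $V$ outside a neighbourhood of $[-3,1]$ and of the range of $Z$, so that
$V'$ is globally Lipschitz. The estimates below show that the solution does not
reach the changed part in the regions considered. The remainder $\psi=\varphi-S$ has
zero initial data and satisfies
\[
|\psi_{\xi\eta}|\le C|\psi|+|G|,\qquad G=V'(S)-V'(K_1)-V'(K_2).
\]
Since $V'(1)=0$, we have $|G|\le C\min(1-K_1,1-K_2)$.

(i) The triangle $\Sigma$ is bounded, and $1-K_2\le C\min(1,e^{2\lambda\eta})$ on
it. So $\iint_\Sigma|G|=O(\eta_0)$, and Gronwall's inequality gives
$\psi=O(\eta_0)$. On $\eta=\eta_0$ we have $K_2=-1+O(\lambda^{-2})$, and hence
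$\varphi=g(X)+O(\eta_0)$.

For the single solutions $K_1$ and $K_2$, the quantities (\ref{LR}) are
\[
L[K_1]=\lambda\int_{\lambda\xi-\eta/\lambda}^\infty\sech^4,\qquad
R[K_2]=\lambda\int_{\lambda\eta-\xi/\lambda}^\infty\sech^4 .
\]
At $t=-t_0$, the difference $L-L[K_1]$ for $x\le0$ and the difference $R-R[K_2]$
for $x\ge0$ are exponentially small in $\lambda$. We integrate
$\partial_\eta(L-L[K_1])=2V(\varphi)-2V(K_1)=O(|\psi|+1-K_2)$ from the initial line
to $\eta_0$. This gives the claim for $L$. In the same way,
\[
R(\xi,\eta_0)=O(\lambda^{-3})+2\int_{-t_0-\eta_0}^\xi V(\varphi(\xi',\eta_0))\,d\xi'.
\]
The function $\sqrt V$ is locally Lipschitz. By the triangle inequality in $L^2$,
replacing $\varphi$ by $g$ changes $\sqrt{\lambda R}$ by
$O(\sqrt\lambda\,\eta_0)=o(1)$.

(ii) For $X\le X_*$ and $t\ge-t_0$ we have $|G|\le C(1-K_1)\le Ce^{2X}$. Since
$\int^\xi e^{2X}d\xi=e^{2X}/2\lambda$, Gronwall's inequality gives
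\[
|\psi|\le e^{2X}\big(e^{C(\eta+t_0+1)/\lambda}-1\big).
\]
Put $\psi=0$ for $t<-t_0$, and let $\zeta=K_1-1+\psi$, so that $\varphi=K_2+\zeta$.
Then $|\zeta|\le Ce^{2X}$ on $Q$, and $\zeta=g+1+O(e^{2X}/\lambda)$ at $Y=0$. On $Q$
we also have $K_2=-1+O(\lambda^{-2})$. Because
$\min(e^{2X},\lambda^{-2})\le e^X/\lambda$, it follows for $t\ge-t_0$ that
\[
\zeta_{XY}=-V'(K_2+\zeta)+V'(K_2)=-V'(\zeta-1)+O(e^X/\lambda).
\]
The final expression is also valid for $t<-t_0$, where $X\le-\lambda t_0$ and both
$\zeta_{XY}$ and $V'(\zeta-1)$ are $O(e^{2X})$. Gronwall's inequality with the
weight $e^X$ gives $\zeta-1=Z+O(e^X/\lambda)$. This proves the convergence of
$\varphi$. The convergence of $L/\lambda$ follows from (i) and $L_\eta=2V$. Finally,
$R[K_2]=O(\lambda^{-3})$ on $Q$, and
\[
\lambda\,\partial_X(R-R[K_2])=2V(K_2+\zeta)-2V(K_2)=2V(Z)+O(e^X/\lambda).
\]
Integration from the initial line gives $\lambda R\to R_Z$.
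\end{proof}

\subsection{Annihilation in the $B\varphi^4$ Model}

\begin{theorem}\label{T1}
There are absolute constants $B_0>0$ and $C$ with the following property. For
$0<B\le B_0$ there is $v_0=v_0(B,a)<1$ such that, in the model (\ref{VB}), every
collision with $v_0<v<1$ satisfies
\begin{equation}\label{ann}
\varphi\le-1+CB^{1/4}<0\qquad\text{for all }x\in\mathbb R\text{ and all }
t\ge\frac{2\ln\lambda}{\lambda}.
\end{equation}
\end{theorem}

Thus the field never again reaches the top of the barrier between the vacua,
although the energy would suffice for about $\gamma$ pairs at rest.

\begin{proof}
We apply Lemma~\ref{L2}, with $m=\sqrt B$, in a continuous family of frames. Put
\[
D=\frac{D_0}{\sqrt B},\qquad\eps=800BD,\qquad\theta=\frac1{480BD},\qquad
k_1=\frac\lambda{200BD}.
\]
Choose $B_0$ so that $\eps=800D_0\sqrt B\le1/512$. Note that $\theta\le D$ and
$k_1/\lambda\le D$. Throughout, $B$ is fixed, $\lambda\to\infty$, and the errors are
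uniform in $1\le k\le k_1$. On $[-4,-1]$ we have
\[
V_B\le113B,\qquad|V_B'|\le40B|\varphi+1|\le120B,\qquad|V_B''|\le94B .
\]

For $X\le0$ we have $\int_{-\infty}^X|g+1|\le|g(X)+1|$. Hence, on $Q(0,1/(200B))$,
the right side of (\ref{front}) maps the set $|Z-g|\le\frac14|g+1|$ into itself, and
it is a contraction in the supremum norm with weight $1/|g+1|$. By Lemma~\ref{L3},
\[
|\varphi(0,\eta)-\varphi(0,\eta_0)|\le\tfrac14+o(1)\qquad(0\le\eta-\eta_0\le k_1D).
\]
On the rectangle $0\le\xi\le\theta/k$, $0\le\eta-\eta_0\le kD$, we have
\[
\varphi(\xi,\eta)=\varphi(\xi,\eta_0)+\varphi(0,\eta)-\varphi(0,\eta_0)
-\int_0^\xi\!\!\int_{\eta_0}^\eta V_B'(\varphi).
\]
The first term lies in $[-3,-2]$ up to $o(1)$. As long as $-4\le\varphi\le-1$, the
integral is at most $120B\theta D=\frac14$ in size, so that $\varphi$ lies in
$[-\frac72,-\frac32]$ up to $o(1)$. By continuity, $-4\le\varphi\le-1$ on the whole
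rectangle.

For $X>0$ we have $L_Z(X,0)\le4e^{-4X}\le1/X$ and $R_Z(X,0)\le64B(X+1)$.
Lemma~\ref{L3}(i) and (\ref{dLR}) therefore give
\begin{align*}
k^{-1}L(\theta/k,\eta_0+kD)&\le\theta^{-1}+226BD+o(1)=706BD+o(1),\\
kR\big((\theta+D)/k,\eta_0\big)&\le128B(\theta+D+k/\lambda)+o(1)\le384BD+o(1).
\end{align*}
So (\ref{hyp}) holds in each frame $(P_k,k)$, where $P_k=(\theta/k,\eta_0)$. The
field is negative at $P_k$. Hence $\varphi\le-1+19\sqrt\eps$ and $R\le20\eps/k$ on
the axis of this frame, which is the ray
\begin{equation}\label{axes}
\xi=\frac\theta k+\frac{\eta-\eta_0}{k^2},\qquad\eta\ge\eta_0 .
\end{equation}

Now take any point with $x\ge0$ and $t\ge2\eta_0$. It has $\eta\ge\eta_0$ and
$\xi\le\eta\le\theta+\eta-\eta_0$. Either it lies on one of the rays (\ref{axes})
with $1\le k\le k_1$, or its $\xi$ is smaller than that of the ray $k=k_1$ at the
same $\eta$. In the second case $R\le20\eps/k_1$, because $R_\xi\ge0$. Since
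$E\le2\lambda=\eps k_1/2$, the bound (\ref{bog}) gives
$|\Phi(\varphi)-\Phi(-1)|\le4\eps$, and so $\varphi\le-1+3\sqrt\eps$. In both cases
$\varphi\le-1+19\sqrt\eps<0$. The solution is even in $x$, so (\ref{ann}) follows.
\end{proof}

\subsection{The Creation of Many Pairs}

From now on $m=1$, and we fix a tolerance $0<\eps\le1/512$. We say that a potential
\emph{creates $N$ pairs} if there are numbers $\Delta_1>\dots>\Delta_N>0$ with the
following property. For every $v$ sufficiently close to $1$, for all sufficiently
large $t$, and for $j=1,\dots,N$,
\begin{equation}\label{pairs}
\big|\varphi-(-1)^{N-j}\big|\le19\sqrt\eps\qquad\text{at }x=\pm t\tanh y,\quad
|y-\ln\lambda+\Delta_j|\le\tfrac14 .
\end{equation}
There are then $N$ expanding domains of alternating vacua on each side. The fastest
one carries the vacuum $+1$, while $\varphi\to-1$ at infinity. So the field passes
from one vacuum to the other at least $2N$ times, and these kinks and antikinks are
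separated by distances that grow linearly in $t$.

\begin{theorem}\label{T2}
Let $0<\nu\le\frac12$.

{\rm(a)} For every $N$ there is a smooth potential $V\in\cV_1$ on $\mathbb R$, equal
to $V_4$ for $|\varphi|\le3-\nu$, which creates $N$ pairs.

{\rm(b)} There is one smooth potential $V\in\cV_1$ on $(-3,3)$, equal to $V_4$ for
$|\varphi|\le3-\nu$, which creates $N$ pairs for every $N$.
\end{theorem}

The potentials are built from steep, narrow ramps. Let $w(s)=e^{s-1/s}$ for $s>0$,
and $w(s)=0$ otherwise. This function is smooth and $w'\ge w$. A \emph{ramp at $b$},
of width $\delta$ and height $H$, is
\begin{equation}\label{ramp}
W(\varphi)=H\,w\Big(2+\frac{b-\varphi}\delta\Big).\qquad\text{It satisfies}\quad
0\le W\le-\delta W' .
\end{equation}
It vanishes for $\varphi\ge b+2\delta$. For $|\varphi-b|\le\delta$, the slope $|W'|$
lies between two absolute positive multiples of $H/\delta$. To \emph{add} the ramp
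to a potential means to add $W(\varphi)+W(-\varphi)$. This preserves $\cV_1$ when
$b+2\delta\le-2$ and $\delta\le\frac12$.

The mechanism is as follows. First, $N$ ramps are tuned so that a field released
from rest at the $j$th ramp settles in the vacuum $(-1)^{N-j}$. One more ramp, at
$-3$, makes the field behind the front vary slowly with rapidity, so that it is
released from each of these $N$ values at a different rapidity.

The motion after the release obeys the trapping equation \cite{JKT},
\begin{equation}\label{trap}
f''+f'/\tau+V'(f)=0,\qquad f(0)=b,\quad f'(0)=0 .
\end{equation}
It says that $f(2\sqrt{\xi\eta})$ solves (\ref{eom}). The quantity
$U=\frac12f'^2+V(f)$ is nonincreasing, and $(\tau^2U)'=2\tau V(f)$. In particular
$|f|\le|b|$ when $b\in(-3,-2)$. We say that such a $b$ \emph{leads to}
$\sigma\in\{-1,1\}$ if
\begin{equation}\label{leads}
\sigma f(2)>0,\qquad U(2)\le\frac\eps{4(1+D_0)} .
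\end{equation}
This property depends only on the potential in $|\varphi|\le|b|$. In the next three
lemmas, $V_0\in\cV_1$ is smooth on $\mathbb R$.

\begin{lemma}\label{L4}
Suppose that $b$ leads to $\sigma$ for $V_0$, and let $|b|<b'<3$. There is $\mu>0$
such that the following holds for every $V\in\cV_1$ equal to $V_0$ on $[-b',b']$. If
at a point $P$, for some $k>0$,
\[
|\varphi-b|\le\mu,\qquad L/k\le\mu^2,\qquad kR\le\mu^2,
\]
then $|\varphi-\sigma|\le19\sqrt\eps$ at $x=t\tanh y$, for $|y-\ln k|\le\frac14$ and
all large $t$.
\end{lemma}

\begin{proof}
We work in the frame $(P,k)$, on the square $0\le\xi,\eta\le1+D_0$. By (\ref{var}),
$\varphi=b+O(\mu)$ on its two past sides. Gronwall's inequality gives
$\varphi=f(2\sqrt{\xi\eta})+O(\mu)$ on the square. For small $\mu$ this keeps
$|\varphi|<b'$, so the constants depend only on $V_0$. With $\eta=1+D_0$,
\[
L(1,\eta)\le\mu^2+2\int_0^\eta V_0\big(f(2\sqrt{\eta'})\big)d\eta'+O(\mu)
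=2\eta\,U(2\sqrt\eta)+O(\mu)\le\eps/2+O(\mu).
\]
The same bound holds for $R(1+D_0,1)$. Hence Lemma~\ref{L2} applies with the origin
moved to $(1,1)$, where $\varphi$ has the sign $\sigma$. Its cone eventually
contains the stated rays, because $\frac14<\frac12\ln2$.
\end{proof}

\begin{lemma}\label{L5}
Let $b\in(-3,-2)$ and $\sigma\in\{-1,1\}$. For every sufficiently small $\delta$
there is $H>0$ such that $b$ leads to $\sigma$ after the ramp (\ref{ramp}) is added
to $V_0$.
\end{lemma}

\begin{proof}
We first omit $W(-\varphi)$, and we change $V_0$ outside $[-4,3]$ so that
$|V_0'|\le C_0$, with $C_0\ge1$. Fix $\tau_1$ with $C_0\tau_1\le1$. On $[0,\tau_1]$,
the function $p=\tau f'$ obeys $p'=\tau|W'(f)|-\tau V_0'(f)$. Therefore
\begin{equation}\label{fh}
|f-b-h|\le\tfrac14,\qquad
h(\tau)=\int_0^\tau\frac{ds}s\int_0^ss'\,|W'(f(s'))|\,ds',
\end{equation}
and $h$ is nondecreasing. For $H=0$ this gives $f(\tau_1)<-1$. For large $H$ we have
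$|f-b|\le\delta$ up to $\tau_H=c_1\delta/\sqrt H$. So
$\int_0^{\tau_H}s|W'|\,ds\ge c_2\delta$, and
$h(\tau_1)\ge c_2\delta\ln(\tau_1/\tau_H)\to\infty$ as $H\to\infty$. By continuity,
some $H$ gives $f(\tau_1)=\sigma$. For this $H$, (\ref{fh}) shows that $-4<f<2$ on
$[0,\tau_1]$. The changes made to the potential thus have no effect there.

It remains to bound the speed of arrival independently of $H$. Let
$\bar p=\max_{[0,\tau_1]}|p|$. Using $W\le\delta|W'|$, we find
\[
\tfrac12p^2+\tau^2W=\int_0^\tau\big(2sW-sV_0'\,p\big)ds
\le2\delta\big(\bar p+\tfrac12C_0\tau_1^2\big)+\tfrac12C_0\tau_1^2\,\bar p .
\]
Hence $\bar p\le5(\delta+C_0\tau_1^2)$ and
$U(\tau_1)\le\frac{25}2(\delta/\tau_1+C_0\tau_1)^2$. This is below the bound in
(\ref{leads}) if first $\tau_1$, and then $\delta$, is chosen small. For
$\tau\ge\tau_1$ the energy $U$ cannot increase, so $f$ cannot cross zero.
\end{proof}

\begin{lemma}\label{L6}
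Let $-3<b_N<\dots<b_1<-\frac52$. For every sufficiently small $\delta$, and then
every sufficiently large $H$, the following holds after a ramp at $-3$ is added to
$V_0$. There are numbers $1/\delta<X_N<\dots<X_1$ such that (\ref{front}) has a
solution with $g\le Z<-1$ on each $Q(X_j,\delta^2/X_j)$. At the corner of this set,
\begin{equation}\label{corner}
Z=b_j,\qquad L_Z\le C\delta^2/X_j,\qquad R_Z\le CX_j ,
\end{equation}
where $C$ depends only on $V_0$.
\end{lemma}

\begin{proof}
We again omit $W(-\varphi)$. We change $V_0$ outside $[-4,3]$ so that it is
nonnegative and bounded together with two derivatives. We continue $W$ linearly for
$\varphi<-4$. Then $Z$ exists everywhere. All constants below are independent of
$\delta$ and $H$.

Consider $Q=Q(X_*,Y_*)$ with $X_*\ge1/\delta$ and $X_*Y_*=\delta^2$. For $X\le0$,
the contraction used in Theorem~\ref{T1} gives $|Z-g|\le CY|g+1|$. So there $Z<-1$
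and $W(Z)=0$. It follows that $\iint_Q(V_0(Z)+|V_0'(Z)|)\le C\delta^2$, and on $Q$
\begin{equation}\label{Zh}
Z=g+h+O(\delta^2),\qquad h(X,Y)=\int_0^Y\!\!\int_{-\infty}^X|W'(Z)|\ \ge0 .
\end{equation}
In particular $Z\ge-3-\delta$, so that $W\le\delta|W'|$ and $|W'|\le CH/\delta$ on
$Q$. Define $X_c=O(|\ln\delta|)$ by $g(X_c)=-3+3\delta$. By (\ref{Zh}), $W(Z)=0$ for
$X\le X_c$. For $X=X_c+s$ with $s\ge0$,
\begin{equation}\label{tail}
0<g+3\le6\delta e^{-2s},\qquad\sech^2X\le12\delta e^{-2s}.
\end{equation}

\emph{Step 1: bounds on $L_Z$ and $R_Z$.} Let $n(s)=sL_Z(X_c+s,Y_*)$ for
$0<s\le X_*-X_c$. Since $L_Z$ is nonincreasing in $X$, (\ref{LZ}) and (\ref{tail})
give
\[
n(2s)\le2\int_{X_c+s}^{X_c+2s}L_Z(X,Y_*)\,dX\le C\delta^2+4\delta\iint|W'(Z)| .
\]
The last integral is over $[X_c+s,X_c+2s]\times[0,Y_*]$. By (\ref{Zh}) and
(\ref{tail}) it equals $Z(X_c+2s,Y_*)-Z(X_c+s,Y_*)+O(\delta)$. By (\ref{var}) this
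is at most $\sqrt{n(s)}+C\delta$. Thus
\[
n(2s)\le4\delta\sqrt{n(s)}+C\delta^2 .
\]
The function $n$ is bounded, so taking the supremum gives $n\le C\delta^2$. In the
same way, $\tilde n(Y)=YR_Z(X_*,Y)$ satisfies
\[
\tilde n(2Y)\le4\int_Y^{2Y}\!\!\int_{-\infty}^{X_*}V(Z)
\le C\delta^2+4\delta\big[Z(X_*,2Y)-Z(X_*,Y)\big]
\le C\delta^2+4\delta\sqrt{\tilde n(Y)},
\]
so $\tilde n\le C\delta^2$. Since $X_c\le X_*/2$, we obtain
$L_Z\le C\delta^2/X_*$ and $R_Z\le CX_*$ at the corner of $Q$.

\emph{Step 2: the corner value passes through every $b_j$.} First take
$X_*=1/\delta$. We have $L_Z(X_c,Y_*)\le C\delta^2$, because $W(Z)=0$ on $X=X_c$. By
(\ref{var}), the corner value is at most $-3+C\sqrt\delta<b_N$.

Next take $X_*=H$, and consider the subset of $Q$ given by
\[
X_c+2\le X\le H,\qquad(X-X_c)Y\le c_3\delta^2/H .
\]
For a small $c_3$ we have $h\le\delta/4$ there, and (\ref{tail}) gives
$g+3\le\delta/4$. So $|Z+3|\le\delta$ and $|W'(Z)|\ge c_4H/\delta$ on this subset.
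Integrating over it, we get
\[
h(H,\delta^2/H)\ge c_3c_4\,\delta\ln\frac{H-X_c}2\ge1
\]
for large $H$. The corner value then exceeds $b_1$. Let $X_j$ be the first
$X_*>1/\delta$ at which the corner value equals $b_j$. These numbers have the
required order, and (\ref{corner}) holds.

\emph{Step 3: the range of $Z$.} On $Q(X_j,\delta^2/X_j)$, the function $h$ is
largest at the corner, where $h\le b_j+3+O(\delta^2)<\frac23$. Since $g\le-2$ for
$X\ge0$, (\ref{Zh}) gives $Z<-1$ for $X\ge0$ as well. Then $V'(Z)\le0$, and
(\ref{front}) gives $Z\ge g$. So the changes made to the potential have no effect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We prove the following statement. \emph{Let $\widetilde V\in\cV_1$ be smooth on
$\mathbb R$, and let $N$ and $0<\nu\le\frac12$ be given. There are $0<\nu'<\nu/2$
and a smooth $V_1\in\cV_1$ on $\mathbb R$, equal to $\widetilde V$ for
$|\varphi|\le3-\nu$, such that every $V\in\cV_1$ that equals $V_1$ for
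$|\varphi|\le3-\nu'$ creates $N$ pairs.}

Choose $-3<b_N<\dots<b_1<b_0=-3+\nu$. For $j=1,\dots,N$ in turn, use Lemma~\ref{L5}
to add a ramp at $b_j$ so that $b_j$ leads to $(-1)^{N-j}$. Take it so narrow that
it vanishes for $\varphi\ge b_{j-1}$. It then does not affect the earlier values.
Call the resulting potential $V_0$. Fix $b'\in(|b_N|,3)$, and take a $\mu$ that
works in Lemma~\ref{L4} for all the $b_j$. Choose $\delta$ so small that
Lemma~\ref{L6} applies, that $3-2\delta>b'$, and that $C\delta<\mu^2$ with the
constant of (\ref{corner}). Let $V_1$ be the potential of Lemma~\ref{L6}, with
$H\ge\delta^{-2}$. Put
\[
P_j=\Big(\frac{X_j}\lambda,\ \eta_0+\frac{\lambda\delta^2}{X_j}\Big),\qquad
k_j=\frac{\lambda\delta}{X_j},\qquad\Delta_j=\ln\frac{X_j}\delta,\qquad
\nu'=\frac{g(X_1)+3}2 .
\]
Then $\nu'\le e^{-2/\delta}<\delta<\nu/2$. For the potential $V_1$ and all large
$\lambda$, Lemma~\ref{L3} and (\ref{corner}) give
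\begin{equation}\label{atP}
|\varphi-b_j|\le\mu,\qquad L/k_j\le\mu^2,\qquad k_jR\le\mu^2\qquad\text{at }P_j .
\end{equation}

Lemma~\ref{L3} also shows that $g(X_1)-o(1)\le\varphi\le1+o(1)$ in the past light
cone of each $P_j$. Indeed, $\varphi=Z+o(1)$ for $\eta\ge\eta_0$, and
$\varphi=S+o(1)$ with $K_1-2\le S\le1$ for $\eta\le\eta_0$. Thus
$|\varphi|\le3-\nu'$ in these cones for large $\lambda$. By uniqueness, the solution
in them is the same for $V$ as for $V_1$. The values of $L$ and $R$ at $P_j$ are
also the same, since they are obtained by integrating $2V(\varphi)$ along the past
null rays from the initial line, where $|\varphi|\le1$. So (\ref{atP}) holds for
$V$. As $V=V_0$ on $[-b',b']$, Lemma~\ref{L4} and the symmetry in $x$ give
(\ref{pairs}). This proves the statement.

Part (a) is the case $\widetilde V=V_4$. For part (b), apply the statement
repeatedly with $N=1,2,\dots$, starting from $V_4$. At each stage, use the previous
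$(V_1,\nu')$ as the new $(\widetilde V,\nu)$. On each compact subset of $(-3,3)$ the
potentials are eventually equal. Their limit $V$ is therefore smooth and even, and
it satisfies (\ref{class}). The last ramp of each stage gives
$\int_{-3}^{-3+\delta}\sqrt V\ge\delta\sqrt H\ge1$, and these widths $\delta$ tend
to zero. So the integral of $\sqrt V$ diverges at the ends, and $V\in\cV_1$. The
limit agrees with the potential of each stage on the required interval. Hence it
creates $N$ pairs for every $N$.
\end{proof}

\section{Summary and Conclusion}

We have studied fast kink-antikink collisions in double-well systems that share the
$\varphi^4$ kink. The simulations of \cite{MD,MM} showed that the interaction
potential changes the critical speed and the scattering windows. We have proved, for
all later times, that it can also change the number of outgoing kinks without limit.
In the $B\varphi^4$ model with small $B$, no kink survives a fast collision. With
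suitable ramps near $\varphi=\pm3$, at least $N$ pairs are emitted, for any
prescribed $N$. For one confining potential, the number of pairs tends to infinity
as $v\to1$. In the last two cases the system agrees with the $\varphi^4$ model for
$|\varphi|\le3-\nu$, so the two cannot be distinguished by any small oscillation,
linear or nonlinear, of a kink or a vacuum.

The results have several limits. The constant $B_0$ is small and has not been
optimized; the numerical work in \cite{JKT,MM} suggests a change of behaviour near
$B=0.2$. Theorem~\ref{T1} does not decide whether the remaining waves contain
oscillons. Theorem~\ref{T2} uses very steep ramps and gives only a lower bound on
the number of pairs. It counts transitions between vacuum domains, and it does not
assert that each transition converges to an exact $\tanh$ profile. Finally, we have
not settled the ordinary case $B=1$. This would need a version of Lemma~\ref{L2} for
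radiation whose energy per unit rapidity is not small.

\end{document}
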